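\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Contact tracing restores the epidemic threshold\\ on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
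\maketitle

\begin{abstract}
We study the growth-fragmentation-isolation process on a contact network, with recovery at rate $\delta$. Each transmission leaves a link, links are forgotten at rate $\gamma$, and the detection of one vertex, at rate $\theta$, cures its whole cluster. Without tracing this is the contact process, which persists on scale-free networks at every positive infection rate. We prove that tracing restores an extinction phase, for every $\theta>0$ and every $\gamma<\infty$. At small infection rates the epidemic dies in logarithmic time on the configuration model with any power-law exponent above $2$, and on all preferential attachment graphs. We also prove that, on sparse expanders, tracing controls the epidemic at all infection rates if and only if $\theta\ge\gamma+\delta$.
\end{abstract}

\noindent\textbf{Key words:} contact tracing, contact process, growth-fragmentation, scale-free network, Lyapunov function

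\section{Introduction}

\subsection{Main result}

The \textbf{growth-fragmentation-isolation process} (GFI) was introduced by Bansaye, Gu and Yuan \cite{BGY} to decide when contact tracing can stop an epidemic. Gu, Shen and Zhang \cite{GSZ} extended its Perron--Frobenius theory to a general growth law with a second moment. In both works the population mixes homogeneously and nobody recovers, so that the clusters form a branching process. The introduction of \cite{BGY} names these two restrictions as limitations of the model.

This paper removes both. We run the process on a finite graph $G$, whose vertices are healthy or infected. The infected vertices are joined by \emph{links} into a forest, whose trees are called \emph{clusters}. The parameters are $\beta,\theta>0$ and $\gamma,\delta\ge0$.
\begin{enumerate}
\item[(G)] Along each edge from an infected vertex to a healthy one, the infection is transmitted at rate $\beta$. The edge then becomes a link, directed towards the new case.
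\item[(F)] Each link is deleted at rate $\gamma$.
\item[(I)] Each infected vertex is detected at rate $\theta$. All the vertices of its cluster then become healthy, and their links are deleted.
\item[(R)] Each infected vertex recovers at rate $\delta$. It becomes healthy, and its links are deleted.
\end{enumerate}
Healthy vertices can be infected again. We write $\P_\xi$ for the law of the process started from the state $\xi$, and $\tau$ for the first time when no vertex is infected. On the complete graph with $n$ vertices, with infection rate $\beta/n$ and $\delta=0$, the limit $n\to\infty$ gives the process of \cite{BGY}.

If a detection cured only the detected vertex, we would have the \textbf{contact process} with recovery rate $\theta+\delta$. On networks with power-law degrees that process has no epidemic threshold: the vertices of high degree sustain it for a very long time, for every $\beta>0$ and however large $\theta$ is \cite{BBCS05,CD,MVY}. We ask whether tracing changes this. There is reason for doubt, since the links may be forgotten much faster than the cases are detected.

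Our first model of a network is the \textbf{configuration model} $G_n$. The vertex $v\in\{1,\dots,n\}$ carries $d_v$ half-edges, and all the half-edges are paired uniformly at random. Loops and multiple edges are kept. The degrees may depend on $n$.

\begin{assumption}\label{assum}
There are $\alpha,\Lambda>0$ such that, for all $n$, $\min_v d_v\ge1$ and $\sum_v d_v^{1+\alpha}\le\Lambda n$.
\end{assumption}

This covers every power law with exponent larger than $2$, including those of infinite variance. We write w.h.p.\ for ``with probability tending to one as $n\to\infty$''.

\begin{theorem}\label{thm.main}
Let $\theta>0$ and $\gamma,\delta\ge0$. Under Assumption~\ref{assum}, there exist $\beta_0,C>0$ such that, for every $\beta\le\beta_0$, w.h.p.\ the graph $G_n$ satisfies
\[
\max_\xi\P_\xi(\tau>t)\le n^C\,\ee^{-\theta t/2}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Thus any positive detection rate brings the extinction time down to $O(\log n)$, although the policy makes no use of the degrees. The same holds on a large deterministic class of graphs.

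\begin{theorem}\label{thm.sparse}
Let $\theta>0$ and $\gamma,\delta\ge0$. There exist $c,C>0$ with the following property. Suppose that $G$ has $n$ vertices, and that its edges can be oriented so that every out-degree is at most $m$, where $m\ge1$. Then, for $\beta\le c/m$,
\[
\max_\xi\P_\xi(\tau>t)\le C_\beta\, n^C\,\ee^{-\theta t/2}\qquad\text{for all }t\ge0,
\]
where $C_\beta$ depends only on the four rates.
\end{theorem}

The maximal degree plays no role here. The theorem applies to all trees, to all planar graphs, and to every graph built by adding vertices with at most $m$ edges each. In particular it covers all \textbf{preferential attachment graphs}, whatever their exponent.

Our last result determines when tracing succeeds at \emph{every} infection rate. It involves two conditions on a sequence of possibly random graphs with $n$ vertices.
\begin{enumerate}
\item[(U)] For every $\eta>0$ there is $D$ such that w.h.p.\ $\sum_{v:\,d_v>D}d_v\le\eta n$.
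\item[(E)] For every $\eps>0$ there is $\chi>0$ such that w.h.p.\ every vertex set $U$ with $\eps n\le|U|\le n/2$ is joined to its complement by at least $\chi n$ edges.
\end{enumerate}

\begin{theorem}\label{thm.line}
\begin{enumerate}
\item If $\theta\ge\gamma+\delta$, then $\P_\xi(\tau>t)\le n\,\ee^{-(\theta+\delta)t}$ for every graph with $n$ vertices, every $\beta$, every $\xi$ and every $t$.
\item Let $\theta<\gamma+\delta$ and assume (U) and (E). Start with all vertices infected and no link. There is $\beta_1<\infty$ such that, for every $\beta\ge\beta_1$, there is $c>0$ for which $\tau\ge\ee^{cn}$ w.h.p.
\end{enumerate}
\end{theorem}

Conditions (U) and (E) hold for the configuration model under Assumption~\ref{assum} when all degrees are at least $3$; see the appendix. They also hold for the preferential attachment graph with $m\ge2$ edges per vertex considered in \cite{ABS}. Indeed, (E) is proved there, and (U) holds because the total degree is $2mn+O(1)$ while the empirical degree distribution converges in probability to a law of mean $2m$ \cite{BBCS14}. On these networks we obtain the following picture. For $\theta\ge\gamma+\delta$ the epidemic always dies in logarithmic time. For $0<\theta<\gamma+\delta$ it dies in logarithmic time when $\beta$ is small, and survives exponentially long when $\beta$ is large.

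\begin{remark}
The process is not attractive, and we do not prove that a single critical value separates the two regimes. As in \cite{BGY,GSZ}, tracing is instantaneous and every transmission is recorded when it occurs. Our proofs use both facts.
\end{remark}

\subsection{Related literature}

Branching models of contact tracing are studied in \cite{MKD,Barlow,Bertoin,BGY,GSZ}. On networks, tracing has mainly been analysed by simulation and by mean-field, pair or branching approximations; see for example \cite{HT,Kojaku,dM}. In particular, Kojaku et al.\ \cite{Kojaku} argue that tracing is effective on heterogeneous networks because it leads back to the vertices of high degree. The same mechanism drives our proofs. To our knowledge, the theorems above are the first rigorous phase transition for iterated tracing with reinfection on a scale-free network.

The absence of a threshold for the contact process was predicted in \cite{PSV}. It was proved in \cite{BBCS05} for preferential attachment and in \cite{CD,MVY} for the configuration model, where a threshold exists only if the degrees have an exponential tail \cite{BNNS,HD}. Several natural remedies are known to fail, among them temporary immunity \cite{HDM} and self-isolation \cite{CSW}. The closest rigorous model of tracing is that of Borgs, Chayes, Ganesh and Saberi \cite{BCGS}, where the cure rate of a vertex increases with its number of infected neighbours. This rule already fails on a large star.

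A threshold does return if the cure rate is proportional to the degree \cite{BCGS}, or if all the healthy neighbours of an infected vertex push it into isolation \cite{CSW}. It can also return if the edges are resampled quickly \cite{JM}, or if transmission is penalized by the degrees \cite{BKV}. In our model the graph is static, and all vertices have the same rates.

The first part of Theorem~\ref{thm.line} is elementary. It comes from counting clusters, an argument present for $\delta=0$ in \cite{BGY,GSZ}. Condition (E) is a weak form of the large-set expansion of \cite{ABS}.

\subsection{Strategy of proof}

On a graph the clusters compete for space, so there is no branching property and no first moment semigroup. We use Lyapunov functions to derive inequalities between the expected occupation times of the vertices and of the links. As in \cite{GSZ}, no information on the shape of the clusters is needed.

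The first ingredient is local. A vertex of degree $d$ infects about $\beta dt$ neighbours in time $t$, and each of them can reveal it. It is therefore removed after a time of order $(\beta d)^{-1/2}$. This reasoning fails when its neighbours are already infected by others, but the error can be charged to the occupation times of these neighbours. We obtain a contraction in $\ell^2$, which proves Theorem~\ref{thm.sparse}.

This is not enough for Theorem~\ref{thm.main}, since for small exponents the vertices of high degree form a dense core. Such a core can sustain a contact process whose rates are penalized by the square root of the larger degree, or even by a higher power \cite{BKV}. The second ingredient is global. However large it grows, a cluster sheds on average a bounded number of pieces before it is detected. Most of the pieces are vertices of low degree, which rarely transmit. This gives a contraction in $\ell^1$, except at the vertices of high degree with unusually many neighbours of high degree.

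To combine the two contractions, we send a load from each exceptional vertex along non-backtracking paths, until it meets vertices able to absorb it. The $\ell^2$ estimate applies on the resulting trees, and a union bound shows that these trees are finite.

For survival, we show that when $\beta$ is large a small cluster is usually surrounded by clusters of bounded size. By expansion, half of the graph is then infected, and the number of clusters has a positive drift.

\section{Preliminaries and notation}

By a change of time we assume from now on that $\theta=1$, and we put $\kappa:=\gamma+\delta$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $\gamma$ and $\delta$. In Sections 2--4 we assume $\beta\le1$.

\subsection{Graph}

Every edge, including a loop, gives two directed edges $e$ and $\bar e$. We write $e^-$ for the tail and $e^+$ for the head of $e$. Let $E_v$ be the set of directed edges with tail $v$, which we identify with the half-edges at $v$. Thus $d_v=|E_v|$, and we put $\ell:=\sum_v d_v$.

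\subsection{Generator}

A state is a set of infected vertices together with a forest of links between them, in which every vertex has at most one incoming link. Let $I_v$ be the indicator that $v$ is infected, and $X_e$ the indicator that $e$ is a link. For $A\subset E_v$ we put $Y_A:=\sum_{e\in A}X_e$, and $Y_v:=Y_{E_v}$. Let $S:=\sum_vI_v$, and let $N$ be the number of clusters. There are $S-N$ links.

We denote the generator by $\L$. The following facts will be used repeatedly.
\begin{itemize}
\item The link $e$ is created at rate $\beta I_{e^-}(1-I_{e^+})$.
\item A link disappears while its tail stays infected at rate $\kappa$, by (F) or by the recovery of its head. In the same way, it disappears while its head stays infected at rate $\kappa$.
\item An infected vertex $v$ is removed by (I) at a rate equal to the size of its cluster, which is at least $1+Y_v$.
\end{itemize}

\subsection{Occupation times}

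Fix an initial state and a horizon $T<\infty$. For a function $f$ of the state $\xi_t$, we define
\[
\br{f}:=\E\int_0^T\ee^{t/2}f(\xi_t)\,dt,\qquad o_v:=\br{I_v},\qquad x_e:=\br{X_e}.
\]
For $A\subset E_v$ we write $\|o\|_A:=(\sum_{e\in A}o_{e^+}^2)^{1/2}$. Dynkin's formula gives, for $f\ge0$,
\begin{equation}\label{eq.Dynkin}
\L f+\tfrac12f\le g_1-g_2\quad\Longrightarrow\quad\br{g_2}\le\br{g_1}+\max f .
\end{equation}
The symbol $\Rm$ stands for a remainder, changing from line to line, which is at most $C_\beta(n+\ell)^C$. Here $C_\beta$ depends only on $\beta,\gamma,\delta$, so the bound is uniform in $T$ and in the initial state.

For $T\ge t\ge1$ we have $\ee^{(t-1)/2}\P(\tau>t)\le\br{S}$. Therefore, to prove Theorems~\ref{thm.main} and~\ref{thm.sparse}, it suffices to show that
\begin{equation}\label{eq.goal}
\br{S}\le\Rm .
\end{equation}

\begin{lemma}\label{lem.basic}
For every directed edge $e$, every vertex $v$ and every $A\subset E_v$ with $|A|=k$,
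\begin{align}
x_e&\le\beta o_{e^-}+1,\label{eq.edge}\\
o_v&\le C\sum_{e\in E_v}x_{\bar e}+2,\label{eq.vertex}\\
\br{Y_A}&\le\min\{\beta k,\sqrt{\beta k}\}\,o_v+\Rm.\label{eq.children}
\end{align}
\end{lemma}

\begin{proof}
We apply \eqref{eq.Dynkin} three times. First, $\L X_e\le\beta I_{e^-}-2X_e$, which gives \eqref{eq.edge}. Next, let $f:=I_v-\sum_{e\in E_v}X_{\bar e}$ be the indicator that $v$ is infected and has no incoming link. Then $\L f\le\kappa\sum_{e\in E_v}X_{\bar e}-f$, which gives \eqref{eq.vertex}. Finally, $\L Y_A\le\beta kI_v-Y_A(1+Y_A)$, so that $\br{Y_A^2}\le\beta k\,o_v+k$. We conclude with $Y_A\le Y_A^2$ and $2Y_A\le sI_v+Y_A^2/s$, where $s=\sqrt{\beta k}$.
\end{proof}

\section{Local estimates and sparse graphs}

The goal of this section is the following proposition, which holds on every graph. It improves the factor $\beta\sqrt{|A|}$ given by \eqref{eq.edge} to a factor independent of $|A|$.

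\begin{proposition}\label{prop.local}
For every vertex $v$ and every $A\subset E_v$,
\begin{align}
\Big(\sum_{e\in A}x_e^2\Big)^{1/2}&\le C\sqrt\beta\,o_v+C\beta\|o\|_A+\Rm,\label{eq.out}\\
\sum_{e\in A}x_{\bar e}&\le C\sqrt\beta\,\|o\|_A+\Rm.\label{eq.in}
\end{align}
\end{proposition}

\subsection{Outgoing links}

We first show that the links leaving a vertex are spread over its neighbours.

\begin{lemma}\label{lem.spread}
Let $\emptyset\ne P\subset A\subset E_v$ with $|A|\le2|P|$. Then
\[
\Big(\sum_{e\in A}x_e^2\Big)^{1/2}\le\frac{C}{\sqrt{|P|}}\Big(o_v+\br{Y_P}+\beta\sum_{e\in P}o_{e^+}\Big)+\Rm .
\]
\end{lemma}

\begin{proof}
Put $k:=|P|$ and $B:=\sum_{e\in P}I_{e^+}$. Take numbers $a_e\ge0$ with $\sum_{e\in A}a_e^2\le k$. Then $\sum_{e\in A}a_e\le2k$. Define
\[
b_e:=a_e-3\cdot\mathbf 1_{\{e\in P\}},\qquad\zeta:=\Big(\sum_{e\in A}b_eX_e\Big)_+,\qquad f:=\zeta^2 .
\]
A transmission along $e\in A$ changes $f$ by at most $2\zeta b_e+b_e^2$. The sum of $b_e$ over the edges with a healthy head is at most $2k-3(k-B)$, and $\sum_Ab_e^2\le10k$. Hence transmissions contribute at most $\beta(-2k\zeta+6B\zeta+10kI_v)$ to $\L f$.

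The loss of a single link can increase $f$ only if that link lies in $P$, and then by at most $6\zeta+9$. These losses contribute at most $\kappa Y_P(6\zeta+9)$. Detections contribute at most $-(1+Y_P)\zeta^2$, and the recovery of $v$ cannot increase $f$. Therefore
\begin{align*}
\L f+\tfrac12f&\le-2\beta k\zeta+10\beta kI_v+\big(6\beta B\zeta-\tfrac12\zeta^2\big)+Y_P\big(\kappa(6\zeta+9)-\zeta^2\big)\\
&\le-2\beta k\zeta+10\beta kI_v+18\beta^2kB+CY_P,
\end{align*}
where we used $B^2\le kB$. By \eqref{eq.children}, $\br{Y_P}\le\beta k\,o_v+\Rm$. Thus \eqref{eq.Dynkin} gives $\br{\zeta}\le Co_v+9\beta\br{B}+\Rm$. Since $\sum_Aa_eX_e\le\zeta+3Y_P$, we obtain
\[
\sum_{e\in A}a_ex_e\le Co_v+3\br{Y_P}+9\beta\br{B}+\Rm .
\]
The lemma follows by taking the supremum over $(a_e)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.out}]
Let $k:=|A|$. If $k\le1/\beta$, the claim follows from \eqref{eq.edge}. Otherwise, apply Lemma~\ref{lem.spread} with $P=A$, and use $k^{-1/2}\le\sqrt\beta$, the bound \eqref{eq.children}, and $\sum_Ao_{e^+}\le\sqrt k\,\|o\|_A$.
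\end{proof}

\subsection{Incoming links}

\begin{proof}[Proof of \eqref{eq.in}]
Let $k:=|A|$ and $s:=\sqrt{\beta k}$. If $s\le1+2\kappa$, then \eqref{eq.edge} gives $\sum_Ax_{\bar e}\le s\sqrt\beta\,\|o\|_A+k$, which is enough. Assume that $s>1+2\kappa$, and put
\[
J:=\sum_{e\in A}X_{\bar e}\in\{0,1\},\qquad B:=\sum_{e\in A}I_{e^+},\qquad f:=\frac{J}{s+Y_A}.
\]
When $J=0$, the function $f$ jumps to $1/s$ at rate at most $\beta B$.

When $J=1$, write $y:=Y_A$ and $z:=s/(s+y)$. Transmissions along $A$ occur at rate $\beta(k-B)$ and contribute
\[
-\frac{\beta(k-B)}{(s+y)(s+y+1)}\le-\frac{z^2}{2}+\frac{B}{2k}.
\]
Losses of single links of $A$ contribute
\[
\frac{\kappa y}{(s+y)(s+y-1)}\le\frac{y}{2(s+y)} .
\]
Detections contribute at most $-(1+y)/(s+y)$, and no other transition increases $f$. Since $y/(s+y)=1-z$ and $z^2+1-z\ge3/4$, we have in all cases
\[
\L f+\tfrac12f\le-\tfrac38J+\Big(\frac\beta s+\frac1{2k}\Big)B .
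\]
We conclude by \eqref{eq.Dynkin}, using $\br B\le\sqrt k\,\|o\|_A$ and $k^{-1/2}\le\sqrt\beta$.
\end{proof}

\subsection{Extinction on sparse graphs}

\begin{proof}[Proof of Theorem~\ref{thm.sparse}]
Let $A_v\subset E_v$ be the set of directed edges which go against the given orientation, and let $\mathcal A:=\bigcup_vA_v$. Every vertex is the head of at most $m$ edges of $\mathcal A$, so $\sum_v\|o\|_{A_v}^2\le m\sum_vo_v^2$.

An edge with head $v$ either belongs to $\mathcal A$ or is the reverse of an edge of $A_v$. By \eqref{eq.vertex} and \eqref{eq.in},
\[
o_v\le C\sum_{e\in\mathcal A,\ e^+=v}x_e+C\sqrt\beta\,\|o\|_{A_v}+\Rm .
\]
We square, sum over $v$, and use the Cauchy--Schwarz inequality and \eqref{eq.out}:
\[
\sum_vo_v^2\le Cm\sum_v\sum_{e\in A_v}x_e^2+C\beta m\sum_vo_v^2+\Rm\le C(\beta m+\beta^2m^2)\sum_vo_v^2+\Rm .
\]
If $\beta m$ is small enough, this gives $\sum_vo_v^2\le\Rm$, hence \eqref{eq.goal}. Finally, $\ell\le2mn\le2cn/\beta$, so the remainder has the required form.
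\end{proof}

\section{Extinction on the configuration model}

We fix $\eps\in(0,1/2]$ and $K\ge1$, to be chosen in this order, and we assume $\beta K\le1$. A vertex is \emph{heavy} if its degree exceeds $K$, and \emph{light} otherwise. A heavy vertex $v$ is \emph{exceptional} if more than $\eps d_v$ edges of $E_v$ have a heavy head. Let $Z$ be the set of exceptional vertices. Most of the section is devoted to the following estimate.

\begin{proposition}\label{prop.key}
Under Assumption~\ref{assum}, for every $\eps\in(0,1/2]$ there is $K$ such that w.h.p.\ the graph $G_n$ has the following property: for all $\beta\le\min\{c,1/K\}$,
\[
\sum_{z\in Z}d_zo_z\le C\br S+\Rm .
\]
The constants $c$ and $C$ do not depend on $\eps$ or $K$.
\end{proposition}

\subsection{Reduction to the exceptional vertices}

Let $E^*$ be the set of directed edges whose two ends are heavy.

\begin{lemma}\label{lem.count}
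We have $\br S\le C\sum_{e\in E^*}x_e+C\beta K\br S+\Rm$.
\end{lemma}

\begin{proof}
Call a \emph{top} an infected heavy vertex with no incoming link from a heavy vertex, and let $f$ be the number of tops. The \emph{family} of a top is the set of vertices reached from it along links with a heavy tail, itself included. The families are disjoint, and their total size is
\[
M:=\sum_{v\text{ heavy}}I_v+\sum_{e^-\text{ heavy},\ e^+\text{ light}}X_e\ \ge\ f .
\]
Each top is removed at a rate at least equal to the size of its family. A top is created only when a light vertex infects a heavy one, or when a link of $E^*$ disappears while its head stays infected. Hence $\L f\le\beta KS+\kappa\sum_{E^*}X_e-M$, and \eqref{eq.Dynkin} gives
\[
\tfrac12\br M\le\beta K\br S+\kappa\sum_{e\in E^*}x_e+n .
\]
The heavy vertices contribute at most $\br M$ to $\br S$. For the light ones, \eqref{eq.vertex} and \eqref{eq.edge} give
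\[
\sum_{v\text{ light}}o_v\le C\sum_{e^+\text{ light}}x_e+2n\le C\br M+C\beta K\br S+\Rm .\qedhere
\]
\end{proof}

We attach to every vertex the quantity
\[
q_v:=o_v+\br{Y_v}+\beta\sum_{e\in E_v,\ e^+\text{ light}}o_{e^+}.
\]
Since $\sum_vY_v\le S$ and $\beta K\le1$, we have
\begin{equation}\label{eq.budget}
\sum_vq_v\le3\br S .
\end{equation}
Moreover,
\begin{equation}\label{eq.absorb}
\Big(\sum_{e\in E_v}x_e^2\Big)^{1/2}\le\frac{Cq_v}{\sqrt{d_v}}+\Rm\qquad\text{for all }v\notin Z .
\end{equation}
For a light vertex this follows from \eqref{eq.edge} and $\beta d_v\le1$. For a heavy vertex it is Lemma~\ref{lem.spread}, with $A=E_v$ and with $P$ the set of edges of $E_v$ having a light head.

\begin{proof}[Proof of Theorem~\ref{thm.main}, assuming Proposition~\ref{prop.key}]
A heavy vertex $v\notin Z$ is the tail of at most $\eps d_v$ edges of $E^*$. By \eqref{eq.absorb} and the Cauchy--Schwarz inequality, they contribute at most $C\sqrt\eps\,q_v+\Rm$ to $\sum_{E^*}x_e$. For the edges with tail in $Z$ we use \eqref{eq.edge}. With \eqref{eq.budget}, this gives
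\[
\sum_{e\in E^*}x_e\le C\sqrt\eps\,\br S+\beta\sum_{z\in Z}d_zo_z+\Rm .
\]
Lemma~\ref{lem.count} and Proposition~\ref{prop.key} then yield $\br S\le C(\sqrt\eps+\beta K)\br S+\Rm$. We choose $\eps$ with $C\sqrt\eps\le1/4$, then $K$ as in the proposition, and finally $\beta_0\le\min\{c,1/K\}$ with $C\beta_0K\le1/4$. This proves \eqref{eq.goal}. Since $\ell\le\Lambda n$, the theorem follows.
\end{proof}

\subsection{Routing the loads}

A \emph{path} is a sequence $(e_0,\dots,e_j)$ of directed edges with $e_{i+1}^-=e_i^+$ and $e_{i+1}\ne\bar e_i$. Its \emph{weight} is the degree of its starting vertex. We construct sets of paths $\PP_0,\PP_1,\dots$ in rounds, using only the graph. The set $\PP_0$ consists of the single edges with tail in $Z$.

In round $j$, the \emph{load} of a directed edge $e$ is
\[
a_j(e):=2^{-j}\times\big(\text{total weight of the paths of $\PP_j$ whose last edge is }e\big).
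\]
Every vertex $v$ then \emph{passes} some of the $d_v$ edges with head $v$, and \emph{stops} the others.
\begin{itemize}
\item If $v\in Z$, it passes the edges whose load exceeds $1$.
\item If $v\notin Z$, list these edges by decreasing load, $a_{(1)}\ge a_{(2)}\ge\cdots$, breaking ties in a fixed way. Let $k$ be the largest index with $k\,a_{(k)}^3>d_v$, and $k=0$ if there is none. Then $v$ passes the first $k$ edges.
\end{itemize}
In both cases the passed edges have load larger than $1$. The set $\PP_{j+1}$ consists of all the paths obtained by adding one edge to a path of $\PP_j$ whose last edge is passed in round $j$.

Let $W_j(v)$ be the total weight of the paths of $\PP_j$ whose last edge is passed by $v$ in round $j$. Put $j_*:=\lceil\log_2\log n\rceil$. Proposition~\ref{prop.key} is an immediate consequence of the next two lemmas.

\begin{lemma}\label{lem.route}
Suppose that $W_j(v)\le\log n$ for all $j\le j_*$ and all $v$. If $\beta\le\min\{c,1/K\}$, then $\sum_{z\in Z}d_zo_z\le C\br S+\Rm$.
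\end{lemma}

\begin{lemma}\label{lem.stop}
Under Assumption~\ref{assum}, for every $\eps\in(0,1/2]$ there is $K$ such that w.h.p.\ $W_j(v)\le\log n$ for all $j\le j_*$ and all $v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.route}]
An edge passed by $v$ in round $j_*$ would give $W_{j_*}(v)>2^{j_*}\ge\log n$. So nothing is passed in that round, and $\PP_j$ is empty for $j>j_*$.

Fix $z\in Z$, and consider the following rooted tree. Generation $0$ is the empty path, located at $z$. For $j\ge1$, generation $j$ consists of the paths of $\PP_{j-1}$ which start at $z$ and whose last edge is passed in round $j-1$. Each of them is located at its endpoint. The tree has at most $1+j_*n\log n$ nodes, so a sum of remainders over its nodes is again a remainder.

Let $\pi$ be a node of generation $j$, located at $u$. The set $E_u$ splits into three parts: the reverse of the last edge $e(\pi)$ of $\pi$; the set $A(\pi)$ of edges leading to the children of $\pi$; and the set $A'(\pi)$ of edges which extend $\pi$ to a path of $\PP_j$ and are stopped in round $j$. The first part is absent when $j=0$. By \eqref{eq.vertex},
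\begin{equation}\label{eq.node}
o_u\le C\Big(x_{e(\pi)}+\sum_{e\in A(\pi)}x_{\bar e}+\sum_{e\in A'(\pi)}x_{\bar e}\Big)+2 .
\end{equation}
Let $O_j^2$ be the sum of $o_u^2$ over the nodes of generation $j$, with $O_{-1}:=0$. Let $B_j(z)$ be the sum of $\sum_{e\in A'(\pi)}x_{\bar e}$ over the same nodes.

We take the $\ell^2$ norm of \eqref{eq.node} over generation $j$. For the first term we apply \eqref{eq.out} to the sets $A(\cdot)$ of generation $j-1$. For the second we apply \eqref{eq.in} to those of generation $j$. We obtain
\[
O_j\le C\sqrt\beta\,(O_{j-1}+O_j+O_{j+1})+CB_j(z)+\Rm .
\]
Multiply by $4^{-j}$ and sum over $j$. If $\beta\le c$, the first term on the right is absorbed by the left-hand side, and
\[
o_z=O_0\le C\sum_j4^{-j}B_j(z)+\Rm .
\]
Now multiply by $d_z$ and sum over $z$. By the definition of the loads,
\begin{equation}\label{eq.loads}
\sum_{z\in Z}d_zo_z\le C\sum_j2^{-j}\sum_v\ \sum_{e\text{ stopped by $v$ in round }j}a_j(e)\,x_{\bar e}+\Rm .
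\end{equation}
If $v\in Z$, the stopped loads are at most $1$, so the innermost sum is at most $\br{Y_v}\le q_v$. If $v\notin Z$, the stopped loads satisfy $a_{(i)}\le(d_v/i)^{1/3}$, so the sum of their squares is at most $3d_v$. By \eqref{eq.absorb}, the innermost sum is then at most $Cq_v+\Rm$. The lemma follows from \eqref{eq.loads} and \eqref{eq.budget}.
\end{proof}

\subsection{Termination of the routing}

We need two properties of the configuration model. The first is a variant of the standard fact that small neighbourhoods contain at most one cycle; compare \cite{LS}. Call a vertex \emph{small} if its degree is at most $(\log n)^3$.

\begin{lemma}\label{lem.paths}
There is an integer $r$, depending only on $\alpha$, such that w.h.p.\ the following holds. For all vertices $z,v$ and all $j\le j_*$, there are at most $r$ paths $(e_0,\dots,e_j)$ from $z$ to $v$ for which $e_0^-,\dots,e_j^-$ are all small.
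\end{lemma}

\begin{proof}
Fix a small vertex $z$. Explore the graph from $z$ in $j_*+1$ breadth-first stages, pairing only the half-edges of the small vertices reached. This reveals all the paths in question, and uses at most $2(\log n)^{3(j_*+1)}=n^{o(1)}$ pairings.

A \emph{collision} is a pairing which ends at a vertex already reached. We have $\ell\ge n$ and $\max_vd_v\le(\Lambda n)^{1/(1+\alpha)}$. Given the past, a pairing is thus a collision with probability at most $n^{-\alpha/(1+\alpha)+o(1)}$, and a collision at a small vertex with probability at most $n^{-1+o(1)}$. Put $r':=\lceil2(1+\alpha)/\alpha\rceil$. With probability $1-n^{-2+o(1)}$, there are fewer than $r'$ collisions, and at most one at a small vertex. Hence w.h.p.\ this holds for every $z$.

The revealed edges between small vertices then form a connected graph with at most one cycle. In such a graph there are at most two paths with given endpoints and given length, one for each direction around the cycle. Every other vertex meets at most $r'$ revealed edges. We can therefore take $r:=2r'$.
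\end{proof}

A \emph{pattern} with root $v$ is a set $F$ of directed edges such that the tail of each of them can be reached from $v$ along edges of $F$. With $k_u:=|F\cap E_u|$, its \emph{cost} is
\[
c(F):=\sum_{u:\,k_u>0}k_u\log\frac{11d_u}{k_u}\ \ge\ |F| .
\]
Let $h(F)$ be the number of undirected edges which have two heavy ends and at least one direction in $F$.

\begin{lemma}\label{lem.pattern}
For every $\eps_1>0$ there is $K$ such that w.h.p.\ every pattern satisfies $h(F)\le\eps_1(c(F)+\log n)$.
\end{lemma}

\begin{proof}
The heavy vertices have total degree at most $p\ell$, where $p:=\Lambda K^{-\alpha}$. We choose $K$ so that $(2p)^{\eps_1}\le\ee^{-3}$ and $5p\le\eps_1$. If $c(F)\ge\ell/5$, then $h(F)\le p\ell\le\eps_1c(F)$. It therefore suffices to consider, for the integers $1\le t\le\ell/4$, the event $\mathcal E_t$ that some pattern has
\[
c(F)<t\qquad\text{and}\qquad h(F)>h_t:=\eps_1(t-1+\log n).
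\]

Independently of the graph, choose a uniform root and independent random sets $\Sigma_u\subset E_u$, such that each subset of size $k$ has probability at least $2^{-k-1}\binom{d_u}{k}^{-1}$. This is possible because these numbers add up to less than $1$. Let $\Sigma$ be the union of the $\Sigma_u$ over the vertices $u$ reached from the root along chosen edges.

A given pattern $F$ reaches at most $|F|+1$ vertices. Conditionally on the graph, $\Sigma=F$ thus has probability at least
\[
\frac1n\,2^{-|F|-1}\prod_u2^{-k_u}\binom{d_u}{k_u}^{-1}\ge\frac{\ee^{-c(F)}}{2n},
\]
where we used $\binom dk\le(\ee d/k)^k$ and $4\ee<11$. It follows that
\[
\P(\mathcal E_t)\le2n\,\ee^t\,\P\big(|\Sigma|\le t,\ h(\Sigma)>h_t\big).
\]

Now condition instead on the root and on the sets $\Sigma_u$, and reveal $\Sigma$ by pairing its half-edges one at a time. Given the past, each of the first $t$ pairings ends at a heavy vertex with probability at most $2p$. Every edge counted by $h(\Sigma)$ comes from a pairing which ends at a heavy vertex. The last probability is therefore at most $2^t(2p)^{h_t}\le\ee^{3-2t}n^{-3}$. Hence $\sum_t\P(\mathcal E_t)=O(n^{-2})$.
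\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.stop}]
Take $r$ from Lemma~\ref{lem.paths}, put $\eps_1:=\eps/(4(8r+3))$, and take $K$ from Lemma~\ref{lem.pattern}. We assume that the conclusions of both lemmas hold.

Suppose that a pattern $F$ contains $E_z$ for every $z$ in a set $Z'\subset Z$ of total degree $V$. Then $h(F)\ge\eps V/2$. By Lemma~\ref{lem.pattern} and the choice of $\eps_1$,
\begin{equation}\label{eq.witness}
c(F)\le(8r+3)V\quad\Longrightarrow\quad V\le\frac{\log n}{8r+3}.
\end{equation}
Taking $F=E_z$, whose cost is at most $3d_z$, we see that all exceptional vertices are small.

We now argue by induction on $j\le j_*$. Assume that $W_i\le\log n$ for all $i<j$. If $u\notin Z$ passes $k\ge1$ edges in a round $i<j$, then
\[
d_u<k\,a_{(k)}^3\le(k\,a_{(k)})^3\le W_i(u)^3,
\]
so $u$ is small. Hence Lemma~\ref{lem.paths} applies to the paths of $\PP_j$.

Fix $v$ with $W:=W_j(v)>0$. Let $\mathcal Q$ be the set of paths of $\PP_j$ whose last edge is passed by $v$ in round $j$. We arrange their final segments in a rooted tree. The root is the empty segment, located at $v$. The segment $(e_i,\dots,e_j)$ is located at $e_i^-$, and its parent is $(e_{i+1},\dots,e_j)$. The leaves are the paths of $\mathcal Q$, and are located in $Z$.

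We give the node $(e_i,\dots,e_j)$ the load $a_i(e_i)$. The leaves descending from this node have total weight $2^ia_i(e_i)$. Thus the loads of all the nodes other than the root add up to $\sum_{i\le j}2^{-i}W\le2W$.

Consider a node located at some $u\notin Z$. It is not a leaf, so it has $k'\ge1$ children. They correspond to the $k$ edges passed by $u$ in the relevant round, with at most one omitted to avoid backtracking. So $k\le2k'$, and the load $a$ of each child satisfies $a>1$ and $d_u/k'\le2d_u/k<2a^3$. Consequently
\begin{equation}\label{eq.nodecost}
k'\log\frac{11d_u}{k'}\le\sum_{\text{children}}\log(22a^3)\le4\sum_{\text{children}}a .
\end{equation}

Let $Z'$ be the set of exceptional vertices at which some node is located, and let $V$ be its total degree. Let $F$ consist of the edges $\bar e_i$ for all nodes $(e_i,\dots,e_j)$, together with the sets $E_z$ for $z\in Z'$. This is a pattern with root $v$.

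For $u\notin Z$, the number $k_u$ lies between the maximum and the sum of the numbers $k'$ of the nodes located at $u$. The term of $u$ in $c(F)$ is therefore at most the sum of the left-hand sides of \eqref{eq.nodecost} over these nodes. The term of $z\in Z'$ is at most $3d_z$. Hence $c(F)\le8W+3V$.

By Lemma~\ref{lem.paths}, each $z\in Z'$ is the starting vertex of at most $r$ paths of $\mathcal Q$, so $W\le rV$. Thus $c(F)\le(8r+3)V$, and \eqref{eq.witness} gives $W\le rV\le\log n$. This completes the induction, and with it the proof of Theorem~\ref{thm.main}.
\end{proof}

\section{The critical line}

In this section we prove Theorem~\ref{thm.line}. Put $\sigma:=\gamma+\delta-1$. The deletion of a link raises $N$ by one, and a detection lowers it by one. The recovery of a vertex incident to $i$ links changes $N$ by $i-1$. Hence
\begin{equation}\label{eq.LN}
\L N=\gamma(S-N)-S+\delta\big(2(S-N)-S\big)=\sigma S-(\gamma+2\delta)N .
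\end{equation}
If $\sigma\le0$, then $S\ge N$ gives $\L N\le-(1+\delta)N$. So $\P(\tau>t)\le\E N_t\le n\,\ee^{-(1+\delta)t}$, which is the first part of the theorem.

From now on $\sigma>0$. We set
\[
\eps:=\frac{\sigma}{32(\gamma+2\delta)},\qquad t_0:=\frac{\eps}{8(1+\delta)} .
\]
Let $\chi$ be given by (E) for $\eps/4$, and let $D$ be given by (U) for $\eta:=\min\{\chi/2,\ \sigma/(32(1+\delta))\}$. We fix a graph for which both conclusions hold.

An edge is \emph{ordinary} if both its ends have degree at most $D$. Let $\partial U$ be the set of vertices outside $U$ which are joined to $U$ by an ordinary edge. With $\rho:=\chi/(2D)$, we have
\begin{equation}\label{eq.expansion}
\eps n/4\le|U|\le n/2\quad\Longrightarrow\quad|\partial U|\ge\rho n .
\end{equation}
We write w.o.p.\ for ``with probability at least $1-\ee^{-cn}$ for some $c>0$ and all large $n$, uniformly in the initial state and in such graphs''. The goal of the section is the following.

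\begin{proposition}\label{prop.step}
There is $\beta_1$ such that, if $\beta\ge\beta_1$ and $N_0\ge\eps n$, then w.o.p.\ $N_{t_0}\ge\eps n$.
\end{proposition}

The second part of Theorem~\ref{thm.line} follows by applying it on exponentially many consecutive intervals, since the initial state has $N_0=n$.

\subsection{The surroundings of small clusters}

Let $\II^k_t$ be the set of vertices lying in clusters of size at most $k$ at time $t$.

\begin{lemma}\label{lem.surround}
For every $k\ge1$ and $\zeta>0$, there exist $k'>k$ and $\beta'$ such that, for $\beta\ge\beta'$, w.o.p.
\[
\int_0^{t_0}\big|\partial\II^k_t\setminus\II^{k'}_t\big|\,dt\le\zeta n .
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $k$ and $D$, but not on $k'$ or $\beta$. All counts refer to the interval $[0,t_0]$. For a counting process $\NN$ with compensator $\widehat\NN$, the exponential martingales $\exp(s\NN-(\ee^s-1)\widehat\NN)$ with $s=\pm1$ show that w.o.p.
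\begin{equation}\label{eq.compensator}
\NN\le2\widehat\NN+n\qquad\text{and}\qquad\widehat\NN\le2\NN+2n .
\end{equation}

Let $\NN_0$ count the events (F), (I) and (R). Their total rate is at most $Cn$, so $\NN_0\le Cn$ w.o.p. Let $\NN_1$ count the transmissions made by clusters of size at most $k$, and put
\[
\Psi:=\sum_{\text{clusters }\CC}(k+1-|\CC|)_+\le kn .
\]
Each transmission counted by $\NN_1$ lowers $\Psi$ by one, and the other transmissions leave it unchanged. An event counted by $\NN_0$ which changes $N$ by $\Delta$ replaces one cluster by $\Delta+1$ clusters. It therefore raises $\Psi$ by at most $k(\Delta+1)$. The numbers $\Delta$ add up to at most $n$, so $\NN_1\le kn+k(n+\NN_0)\le Cn$ w.o.p.

Let $\HH_t$ be the set of healthy vertices of $\partial\II^k_t$. The intensity of $\NN_1$ is at least $\beta|\HH_t|$. By \eqref{eq.compensator}, w.o.p.
\begin{equation}\label{eq.healthy}
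\int_0^{t_0}|\HH_t|\,dt\le Cn/\beta .
\end{equation}
The number $\NN_2$ of infections of vertices of $\HH_t$ has intensity at most $\beta D|\HH_t|$. By \eqref{eq.compensator} and \eqref{eq.healthy}, $\NN_2\le Cn$ w.o.p.

A vertex leaves $\HH_t$ only when it is infected, or when a vertex joined to it by an ordinary edge leaves $\II^k_t$. Vertices leave $\II^k_t$ only at the events counted by $\NN_0+\NN_1$, and at most $k$ at a time. The number of exits from $\HH_t$ is thus at most $\NN_2+kD(\NN_0+\NN_1)$. Consequently, the number of entries into $\HH_t$ is at most $Cn$ w.o.p.

The detection of a cluster $\CC$ with $|\CC|>k'$ brings $b(\CC):=|\CC\cap\partial\II^k_t|$ vertices into $\HH_t$. Let $V_t$ be the number of entries of this kind up to time $t$. Then
\[
\exp\Big(-\frac{V_t}{k'}+\int_0^t\sum_{|\CC|>k'}|\CC|\big(1-\ee^{-b(\CC)/k'}\big)\,ds\Big)
\]
is a martingale of mean one. Since $|\CC|\ge\max\{b(\CC),k'\}$, each term of the sum is at least $b(\CC)/2$. By Markov's inequality, w.o.p.
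\begin{equation}\label{eq.large}
\frac12\int_0^{t_0}\sum_{|\CC|>k'}b(\CC)\,dt\le\frac{V_{t_0}}{k'}+\frac{\zeta n}{8}\le\frac{Cn}{k'}+\frac{\zeta n}{8}.
\end{equation}
Finally, $|\partial\II^k_t\setminus\II^{k'}_t|=|\HH_t|+\sum_{|\CC|>k'}b(\CC)$. The lemma follows from \eqref{eq.healthy} and \eqref{eq.large}, by taking $k'$ and $\beta'$ large.
\end{proof}

\subsection{Exponential survival}

\begin{proof}[Proof of Proposition~\ref{prop.step}]
The process $N$ decreases only by steps of one, at rate at most $(1+\delta)n$. By the choice of $t_0$, w.o.p.\ it makes at most $\eps n/2$ such steps in $[0,t_0]$. On this event $N_t\ge\eps n/2$ throughout the interval, and $N_{t_0}\ge\eps n$ if $N$ ever reaches $2\eps n$. It remains to treat the case
\begin{equation}\label{eq.window}
\eps n/2\le N_t\le2\eps n\qquad\text{for all }t\le t_0 .
\end{equation}

Put $k_0:=\lceil4/\eps\rceil$, $J:=\lceil1/\rho\rceil$ and $\zeta:=\rho t_0/(4J)$. Applying Lemma~\ref{lem.surround} $J$ times, we obtain $k_0<k_1<\dots<k_J$ and $\beta_1$. For $\beta\ge\beta_1$, w.o.p.\ the times $t\le t_0$ at which
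\[
\big|\partial\II^{k_j}_t\setminus\II^{k_{j+1}}_t\big|\le\rho n/2\qquad\text{for all }j<J
\]
form a set of measure at least $t_0/2$.

We claim that under \eqref{eq.window} we have $S_t\ge n/2$ at each such time. Suppose not. At most $\eps n/4$ clusters are larger than $k_0$, so $|\II_t^{k_0}|\ge\eps n/4$. Then \eqref{eq.expansion} applies to every set $\II_t^{k_j}$, and gives $|\II^{k_{j+1}}_t|\ge|\II^{k_j}_t|+\rho n/2$. After $J$ steps we find $S_t\ge n/2$, a contradiction. Hence $\int_0^{t_0}S_t\,dt\ge t_0n/4$.

Let $\widetilde N$ start from $N_0$ and have the same jumps as $N$, except that the recovery of a vertex of degree larger than $D$ always counts as $-1$. Then $\widetilde N\le N$. By \eqref{eq.LN}, the drift of $\widetilde N$ is at least $\sigma S-(\gamma+2\delta)N-\delta\eta n$. Its jumps are bounded by $D$ and occur at rate at most $Cn$. By Bernstein's inequality for martingales, w.o.p.\ its increment over $[0,t_0]$ is at least its integrated drift minus $\sigma t_0n/16$. Under \eqref{eq.window}, we obtain
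\[
N_{t_0}-N_0\ge\sigma t_0n\Big(\frac14-\frac1{16}-\frac1{32}-\frac1{16}\Big)>0 .\qedhere
\]
\end{proof}

\appendix
\section{Expansion of the configuration model}

Assumption~\ref{assum} clearly implies (U). We check (E) when all degrees are at least $3$. Stronger expansion results are known \cite{GMS}; we include the short argument for completeness.

Let $U$ have size $k\in[\eps n,n/2]$ and total degree $s$. A given set of $t$ half-edges, with $t$ even, is paired within itself with probability $\binom{\ell/2}{t/2}/\binom\ell t\le\binom\ell t^{-1/2}$. Since $\binom\ell s\le\binom\ell{s-j}\binom\ell j$, the probability that exactly $j$ edges leave $U$ is at most
\[
\binom sj\binom{\ell}{s-j}^{-1/2}\le\binom\ell j^{3/2}\binom\ell s^{-1/2}.
\]
As $0\le s-3k\le\ell-3n$, Vandermonde's identity gives $\binom\ell s\ge\binom{3n}{3k}\ge\binom nk^3$. The probability that some such $U$ has fewer than $\chi n$ outgoing edges is therefore at most
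\[
\sum_{\eps n\le k\le n/2}\binom nk^{-1/2}\ \sum_{j<\chi n}\binom\ell j^{3/2}.
\]
The first sum decays exponentially, at a rate depending only on $\eps$. Since $\ell\le\Lambda n$, the exponential growth rate of the second tends to $0$ with $\chi$. This proves (E).

\begin{thebibliography}{99}

\bibitem{ABS} Y.~Alimohammadi, C.~Borgs and A.~Saberi. Locality of random digraphs on expanders. \emph{Ann. Probab.} 51, 2023.

\bibitem{BGY} V.~Bansaye, C.~Gu and L.~Yuan. A growth-fragmentation-isolation process on random recursive trees and contact tracing. \emph{Ann. Appl. Probab.} 33(6B):5233--5278, 2023.

\bibitem{Barlow} M.~T. Barlow. A branching process with contact tracing. arXiv:2007.16182, 2020.

\bibitem{BKV} Z.~Bartha, J.~Komj\'athy and D.~Valesin. Degree-penalized contact processes. arXiv:2310.07040, 2023.

\bibitem{BBCS05} N.~Berger, C.~Borgs, J.~T. Chayes and A.~Saberi. On the spread of viruses on the internet. In \emph{Proc. 16th ACM--SIAM Symposium on Discrete Algorithms}, 2005.

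\bibitem{BBCS14} N.~Berger, C.~Borgs, J.~T. Chayes and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42, 2014.

\bibitem{Bertoin} J.~Bertoin. A model for an epidemic with contact tracing and cluster isolation, and a detection paradox. \emph{J. Appl. Probab.} 60(3):1079--1095, 2023.

\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen and A.~Sly. Survival and extinction of epidemics on random graphs with general degree. \emph{Ann. Probab.} 49, 2021.

\bibitem{BCGS} C.~Borgs, J.~Chayes, A.~Ganesh and A.~Saberi. How to distribute antidote to control epidemics. \emph{Random Structures Algorithms} 37(2):204--222, 2010.

\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann. Probab.} 37, 2009.

\bibitem{CSW} S.~Chatterjee, D.~Sivakoff and M.~Wascher. The effects of individual versus community-influenced isolation on SIS epidemic persistence on finite random graphs. arXiv:2512.06175, 2025.

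\bibitem{dM} G.~de~Meijere, A.~Pugliese, G.~I\~niguez, P.~L. Simon and I.~Z. Kiss. To trace or not to trace: analytical insights from network-based contact-tracing models. arXiv:2603.04059, 2026.

\bibitem{GMS} C.~Gkantsidis, M.~Mihail and A.~Saberi. Conductance and congestion in power law graphs. In \emph{Proc. ACM SIGMETRICS}, 2003.

\bibitem{GSZ} C.~Gu, M.~Shen and R.~Zhang. Perron--Frobenius theorem for a general tree-valued growth-fragmentation-isolation process. arXiv:2606.24599, 2026.

\bibitem{HDM} Z.~He, S.~Dhara and D.~Mukherjee. Waning immunity fails to restore a positive epidemic threshold on power-law networks. arXiv:2604.24684, 2026.

\bibitem{HD} X.~Huang and R.~Durrett. The contact process on random graphs and Galton--Watson trees. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 17, 2020.

\bibitem{HT} R.~Huerta and L.~S. Tsimring. Contact tracing and epidemics control in social networks. \emph{Phys. Rev. E} 66, 2002.

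\bibitem{JM} E.~Jacob and P.~M\"orters. The contact process on scale-free networks evolving by vertex updating. \emph{R. Soc. Open Sci.} 4, 2017.

\bibitem{Kojaku} S.~Kojaku, L.~H\'ebert-Dufresne, E.~Mones, S.~Lehmann and Y.-Y. Ahn. The effectiveness of backward contact tracing in networks. \emph{Nat. Phys.} 17, 2021.

\bibitem{LS} E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} 153, 2010.

\bibitem{MVY} T.~Mountford, D.~Valesin and Q.~Yao. Metastable densities for the contact process on power law random graphs. \emph{Electron. J. Probab.} 18, 2013.

\bibitem{MKD} J.~M\"uller, M.~Kretzschmar and K.~Dietz. Contact tracing in stochastic and deterministic epidemic models. \emph{Math. Biosci.} 164, 2000.

\bibitem{PSV} R.~Pastor-Satorras and A.~Vespignani. Epidemic spreading in scale-free networks. \emph{Phys. Rev. Lett.} 86, 2001.

\end{thebibliography}

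\end{document}
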